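\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{mydef}{Definition}[section]
\newtheorem{mypp}[mydef]{Proposition}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myrem}[mydef]{Remark}
\newtheorem{mynots}[mydef]{Notations}
\newtheorem{myhyp}[mydef]{Hypotheses}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\Fww}{F^{\mathrm{ww}}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\title{Rigorous justification of full dispersion shallow water models of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

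\begin{document}
\maketitle

\begin{abstract}
Emerald proved that the water waves equations are consistent with full dispersion Green--Naghdi systems at order $O(\mu^2\epsilon)$, where $\mu$ measures shallowness and $\epsilon$ nonlinearity. For every $k\ge1$ we give an explicit Hamiltonian full dispersion model of precision $O(\mu^k\epsilon^{2k})$, which is optimal for its degree. We prove well-posedness and convergence on the time scale $1/\epsilon$ in the whole shallow water regime. The models are Craig--Sulem truncations with a smooth frequency cutoff. For small amplitudes our estimates are uniform in the order of the truncation, and the solutions converge geometrically to the water wave as this order grows. This proves two conjectures of Duch\^ene and Melinand for bounded $\mu$ and smooth cutoffs. We also show that without the cutoff every nonlinear truncation is ill-posed in Sobolev spaces of high order.
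\end{abstract}

\section{Introduction}
\subsection{Motivations}

A model for surface waves has full dispersion when its linearization at rest is that of the water waves equations. Such models go back to Whitham \cite{Whitham}; see \cite{Duchene} for a survey. Emerald \cite{Emerald} derived the bidirectional ones from the water waves equations. He obtained the precision $O(\mu\epsilon)$ for Whitham--Boussinesq systems and $O(\mu^2\epsilon)$ for Hamiltonian systems of Green--Naghdi type. Emerald and Paulsen \cite{EP} then proved well-posedness and convergence for a system of the second kind, in dimension one and with bathymetry. To our knowledge, $O(\mu^2\epsilon)$ has remained the best precision of a fully justified full dispersion shallow water model. Iguchi \cite{Iguchi} justified the Isobe--Kakinuma systems with precision $O(\mu^{2N+1})$ for every $N$, but these do not have full dispersion and gain no power of $\epsilon$.

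Other full dispersion models are obtained by truncating the Taylor series of the Dirichlet-to-Neumann operator at some order $n$ \cite{CS,DY,West}. They underlie the high-order spectral methods. Ambrose, Bona and Nicholls \cite{ABN} gave evidence that they are ill-posed. Duch\^ene and Melinand \cite{DM} proposed to regularize the surface in the kinetic energy at a scale $\delta$, and justified the resulting model for $n=1$ and $\mu\ge1$. They left open the shallow water case and made two conjectures. The first is that the model of order $n$ is well-posed on the time scale $1/\epsilon$, with precision $O(\epsilon^{n+1})$, when $\delta\approx\epsilon^n$. The second is that for fixed small $\epsilon$ its solutions converge to the water wave as $n\to\infty$, at a rate $(C\epsilon)^{n+1}$.

In this paper we justify these regularized truncations at every order in the shallow water regime. We find their exact precision in $\mu$ and $\epsilon$, and we show that the regularization cannot be removed.

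\subsection{Consistency and convergence problem}

Let $d\in\{1,2\}$ and $X\in\R^d$. The bottom is flat and $(\epsilon,\mu)\in(0,1]\times(0,\mu_{\max}]$. For $U=(\zeta,\psi)$, the water waves equations read
\begin{equation}\label{WW}
\partial_tU=\Fww(U):=\big(\G[\epsilon\zeta]\psi,\ -\zeta-\epsilon\B(\epsilon\zeta,\psi)\big).
\end{equation}
Here $\G[\zeta]\psi=-\nabla\cdot\int_{-1}^{\zeta}\nabla\phi\,dz$, where $\mu\Delta\phi+\partial_z^2\phi=0$ for $-1<z<\zeta$, $\phi|_{z=\zeta}=\psi$ and $\partial_z\phi|_{z=-1}=0$. Thus $\G$ is the operator $\mu^{-1}\G^\mu$ of \cite{Emerald,WWP}. Moreover
\[
w=\frac{\G[\zeta]\psi+\nabla\zeta\cdot\nabla\psi}{1+\mu|\nabla\zeta|^2},\qquad V=\nabla\psi-\mu w\nabla\zeta,\qquad \B(\zeta,\psi)=\tfrac12|\nabla\psi|^2-\tfrac\mu2(1+\mu|\nabla\zeta|^2)w^2 .
\]
The non-cavitation condition is
\begin{equation}\label{NC}
1+\epsilon\zeta\ge h_{\min}\quad\text{on }\R^d,\qquad h_{\min}\in(0,1].
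\end{equation}

\begin{mynots}
\begin{itemize}
\item $\G_j[\zeta]$ and $\B_j(\zeta,\psi)$ are the coefficients of $\epsilon^j$ in $\G[\epsilon\zeta]$ and $\B(\epsilon\zeta,\psi)$. In particular $\G_0=\mu^{-1/2}|D|\tanh(\sqrt\mu|D|)$. We set $\omega=\G_0^{1/2}$.
\item $\F_0U=(\G_0\psi,-\zeta)$ and $\F_j(U)=(\G_j[\zeta]\psi,-\B_{j-1}(\zeta,\psi))$ for $j\geq1$.
\item $\X^s$ is the space of pairs $(\zeta,\psi)$, with $\psi$ defined up to a constant, normed by $|U|_s^2=|\zeta|_{H^s}^2+|\omega\psi|_{H^s}^2$. One has $|\nabla\psi|_{H^{s-1/2}}\lesssim|\omega\psi|_{H^s}\le|\nabla\psi|_{H^s}$.
\item $\chi\in C_c^\infty(\R^d;[0,1])$ is a fixed even function, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$.
\item Constants may depend on $\chi$ and $\mu_{\max}$. Unless stated otherwise they do not depend on $\epsilon$, $\mu$, or the parameters $\delta,\delta'$ below.
\end{itemize}
\end{mynots}

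\begin{mydef}
Let $n\ge1$, $0\le\delta'\le\delta/4$, $J=\chi(\delta D)$ and $J'=\chi(\delta'D)$. The model of order $n$ is the system $\partial_tU=F(U)$ given by
\begin{equation}\label{model}
\begin{cases}
\partial_t\zeta=\G_0\psi+\sum_{j=1}^n\epsilon^jJ'\G_j[J\zeta]J'\psi,\\[2pt]
\partial_t\psi=-\zeta-\sum_{j=1}^n\epsilon^jJ\B_{j-1}(J\zeta,J'\psi).
\end{cases}
\end{equation}
\end{mydef}

System \eqref{model} has full dispersion and is Hamiltonian, see \eqref{Ham}. It consists of finitely many products and Fourier multipliers, see \eqref{rec}. For $\delta'=0$ it is the system proposed in \cite{DM}, and for $\delta=0$ it is the truncation of \cite{CS}. Our first result gives its precision.

\begin{mypp}[Consistency]\label{Pcons}
Let $s\ge2$, $r\ge1$ and $M\geq1$.
\begin{enumerate}
\item If \eqref{NC} holds and $|U|_{s+r+2n+4}\le M$, then
\[
|\Fww(U)-F(U)|_s\le C(n,s,r,M,h_{\min})\big(\epsilon^{n+1}\mu^{\lceil n/2\rceil}+\epsilon\delta^r\big).
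\]
\item There are $C,C_1$, depending on $s,r,M$ but not on $n$, such that if $|U|_{s+r+3}\le M$ and $C_1\epsilon\le1/2$, then
\[
|\Fww(U)-F(U)|_s\le C\epsilon\big((C_1\epsilon)^n+\delta^r\big).
\]
\end{enumerate}
\end{mypp}

The right-hand side of \eqref{model} is a polynomial of degree $n+1$ in $U$. No model of that degree is more precise.

\begin{mypp}[Optimality]\label{Popt}
For each $n\ge1$ there are $U\in C_c^\infty(\R^d)^2$ with $\zeta\geq0$, and $c,\mu_0>0$, such that for all $\epsilon\le1$, $\mu\le\mu_0$ and all polynomial maps $P$ of degree at most $n+1$,
\[
\sup_{0\le\tau\le1}|\Fww(\tau U)-P(\tau U)|_0\ge c\,\epsilon^{n+1}\mu^{\lceil n/2\rceil}.
\]
\end{mypp}

For the Cauchy problem we consider two situations. In both, $s$ is a regularity index and $M\ge1$ bounds the data.

\begin{myhyp}\label{Hyp}
\begin{itemize}
\item[(H1)] (Any amplitude.) $\delta'=\delta/4$ and $\epsilon\sqrt\mu\le\delta\max(\delta,\kappa_0)$. The constant $\kappa_0>0$ and the constants in the conclusions depend on $n,s,M,h_{\min}$.
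\item[(H2)] (Small amplitude.) $\epsilon\le\epsilon_0$, $\delta\le1$ and $\mu(C_1\epsilon)^n\le\Gamma\delta$, where $\Gamma>0$ is arbitrary. The constant $C_1$ depends on $s,M$. The constant $\epsilon_0>0$ and the constants in the conclusions depend on $s,M,\Gamma$, but not on $n$.
\end{itemize}
\end{myhyp}

The next two propositions hold for suitable $\kappa_0,\epsilon_0,C_1$ and for every integer $s\ge s_*$, where $s_*$ is an absolute constant.

\begin{mypp}[Well-posedness]\label{Pwp}
Assume (H1) or (H2). Let $U_0$ satisfy \eqref{NC} and $|U_0|_{s+3}\le M$. There are $T,C>0$ such that \eqref{model} has a unique solution $U\in L^\infty(0,T/\epsilon;\X^{s+3})$ with data $U_0$, and $|U(t)|_s\le C$ on $[0,T/\epsilon]$.
\end{mypp}

The dependence on the data is given by Proposition \ref{Pstab}.

\begin{mypp}[Convergence]\label{Pconv}
Let $r\ge1$, and let $\overline U$ solve \eqref{WW} on $[0,T^*/\epsilon]$, with \eqref{NC} and $|\overline U|_{s+N}\le M$. Consider one of the following cases, in which all constants may also depend on $r$.
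\begin{enumerate}
\item (H1) or (H2) holds, $N=2n+r+6$ and $\varrho=\epsilon^n\mu^{\lceil n/2\rceil}+\delta^r$. Constants may depend on $n$ and $h_{\min}$.
\item (H2) holds, $N=r+5$ and $\varrho=(C_1\epsilon)^n+\delta^r$. Constants do not depend on $n$.
\end{enumerate}
Then the solution of \eqref{model} with data $\overline U(0)$ satisfies
\begin{equation}\label{error}
|U(t)-\overline U(t)|_s\le C\epsilon\varrho\,t,\qquad 0\le t\le\min(T,T^*)/\epsilon .
\end{equation}
There is $\varrho_0>0$ such that, if $\varrho\le\varrho_0$, then $U$ exists and satisfies \eqref{error} on all of $[0,T^*/\epsilon]$. In this last statement $\varrho_0$ and $C$ also depend on $T^*$.
\end{mypp}

Such solutions $\overline U$ exist for smooth data satisfying \eqref{NC} and the Rayleigh--Taylor condition \cite[Theorem 4.16]{WWP}.

\begin{myrem}
\begin{itemize}
\item Take $n=2k-1$, $\delta=4\delta'=(\epsilon\sqrt\mu)^{1/2}$ and $r=4k$. Then (H1) holds for all $(\epsilon,\mu)$ and all data, and
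\[
|U(t)-\overline U(t)|_s\le C\mu^k\epsilon^{2k}\,t .
\]
The orders $n=3$ and $n=5$ give $O(\mu^2\epsilon^4)$ and $O(\mu^3\epsilon^6)$, to be compared with $O(\mu^2\epsilon)$ in \cite{Emerald,EP}.
\item The choice $\delta=4\delta'=\mu^{1/4}$ also satisfies (H1). The multipliers are then independent of $\epsilon$, as in \cite{Emerald}, and the precision is $O(\mu^k\epsilon)$.
\item Take $\delta'=0$ and $r=1$. For fixed $n$, the choice $\delta=\epsilon^n$ satisfies (H2) with $\Gamma=\mu_{\max}C_1^n$ and gives the error $C\epsilon^{n+1}t$. For fixed $\epsilon\le\epsilon_0$, the choice $\delta=(C_1\epsilon)^n$ gives the error $C(C_1\epsilon)^{n+1}t$, which tends to $0$ as $n\to\infty$. These are the two conjectures of \cite{DM} for bounded $\mu$ and our cutoffs. In the second, $\delta$ carries a factor $C_1^n$ which is absent from the value suggested there.
\end{itemize}
\end{myrem}

One would like to take $\delta=0$ in Proposition \ref{Pwp}. This is impossible at every order, even with a loss of derivatives.

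\begin{mypp}[Ill-posedness without cutoff]\label{Pill}
Let $n\ge1$, $m\ge0$, $\delta=\delta'=0$, and fix $\epsilon,\mu$. For all $s$ large enough in terms of $n$ and $m$, there are data, arbitrarily small in $\X^{s+m}$, for which \eqref{model} has no solution in $L^\infty(0,T;\X^s)$, for any $T>0$.
\end{mypp}

\begin{myrem}
\begin{itemize}
\item A model $\partial_tU=\sum_{j\le n}\epsilon^jP_j(U)$ of precision $O(\epsilon^{n+1})$, with $P_j$ independent of $\epsilon$, must have $P_j=\F_j$. It is therefore ill-posed. This is why our cutoff depends on $\epsilon$.
\item We do not treat bathymetry, the limit $\mu\to\infty$, or the more general regularizing operators of \cite{DM}. We also need more regularity than \cite{DM,EP}. In these respects those papers are not superseded.
\end{itemize}
\end{myrem}

\subsection{Outline}

Section \ref{Sexp} studies the operators $\G_j$. Section \ref{Sder} derives the models and proves Propositions \ref{Pcons} and \ref{Popt}. Section \ref{Swp} proves Propositions \ref{Pwp} and \ref{Pconv}, and Section \ref{Sill} proves Proposition \ref{Pill}. The appendix contains the weight $\p$, the operator classes $\Sigma(m)$, and the results quoted from \cite{WWP}.

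\section{Expansions of the Dirichlet-to-Neumann operator}\label{Sexp}
\subsection{Formal construction}

We recall the recursion of \cite{CS}. Let $\mathrm F_0=\cosh((z+1)\sqrt\mu|D|)/\cosh(\sqrt\mu|D|)$ and $Z_m=\partial_z^m\mathrm F_0|_{z=0}$, so that $Z_{2i}=(-\mu\Delta)^i$ and $Z_{2i+1}=(-\mu\Delta)^i\mu\G_0$. If $\hat\varphi$ has compact support, then $\mathrm F_0\varphi$ is a velocity potential for all $z>-1$. Hence
\[
\G[\epsilon\zeta]\sum_{m\ge0}\frac{(\epsilon\zeta)^m}{m!}Z_m\varphi=\G_0\varphi-\sum_{m\ge1}\nabla\cdot\Big(\frac{(\epsilon\zeta)^m}{m!}Z_{m-1}\nabla\varphi\Big).
\]
Comparing powers of $\epsilon$ gives, for $j\ge1$,
\begin{equation}\label{rec}
\G_j[\zeta]=-\nabla\cdot\frac{\zeta^j}{j!}Z_{j-1}\nabla-\sum_{i=0}^{j-1}\G_i[\zeta]\frac{\zeta^{j-i}}{(j-i)!}Z_{j-i}.
\end{equation}
For instance $\G_1[\zeta]=-\nabla\cdot\zeta\nabla-\mu\G_0\zeta\G_0$. We call \emph{letters} the multipliers $\sqrt\mu\,\partial_l$ and $\mu\G_0$. Their symbols are bounded by $\sqrt\mu|\xi|$.

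\begin{mylem}\label{Lwords}
$\G_j[\zeta]$ is a linear combination, with coefficients independent of $\mu$, of words $\mu^{-1}A_0\zeta A_1\zeta\cdots\zeta A_j$, where each $A_i$ is a product of letters. A word has $j+1$ letters, an even number of which are derivatives, and $A_0,A_j$ are not empty. For constant $\zeta$, the symbol of $\G_j[\zeta]$ is
\begin{equation}\label{const}
\frac{\zeta^j}{j!}\,\partial_h^j\Big(\mu^{-1/2}|\xi|\tanh(h\sqrt\mu|\xi|)\Big)\Big|_{h=1}.
\end{equation}
\end{mylem}

\begin{proof}
The first part follows from \eqref{rec} by induction, since $Z_m$ has $m$ letters. For constant $\zeta$, the identity preceding \eqref{rec} is that of a flat layer of depth $h=1+\epsilon\zeta$.
\end{proof}

\subsection{Rigorous expansions}

The words hide cancellations. To see them we flatten the domain, as in \cite{NR}. Let $w_j,V_j$ be the parts of $w,V$ of degree $j\ge1$ in $U$.

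\begin{mylem}\label{Lgeom}
Let $\ell\ge0$ and $\sigma\ge2$. There is $C$ such that for all $j\ge0$ and all complex valued $U$,
\begin{gather*}
\|\G_j[\zeta]\|_{\ell,\p^2}\le C^{j+1}|\zeta|_{H^{\ell+\ell_0}}^j,\\
|w_{j+1}|_{H^\sigma}+|V_{j+1}|_{H^\sigma}\le C^{j+1}|U|_{\sigma+2}^{j+1},\qquad|\F_j(U)|_\sigma\le C^{j+1}|U|_{\sigma+3}^{j+1},
\end{gather*}
where $\ell_0$ is an absolute constant. For $\epsilon|U|_{\sigma+3}\le1/C$ and real $U$ one has $\Fww(U)=\sum_{j\geq0}\epsilon^j\F_j(U)$.
\end{mylem}

\begin{proof}
We work in $\mathcal S=\R^d\times(-1,0)$, with $\nabla^\mu=(\sqrt\mu\nabla,\partial_z)$. The change of variables $z\mapsto z+(z+1)\zeta$ turns the Laplace equation into $\nabla^\mu\cdot(1+Q)\nabla^\mu\phi=0$, where
\[
Q=\begin{pmatrix}\zeta I_d&-\sqrt\mu(z+1)\nabla\zeta\\-\sqrt\mu(z+1)\nabla\zeta^T&\dfrac{\mu(z+1)^2|\nabla\zeta|^2-\zeta}{1+\zeta}\end{pmatrix}.
\]
Let $\Phi=\mu^{-1/2}\nabla^\mu\mathrm F_0$, and let $\Pi$ be the orthogonal projection of $L^2(\mathcal S)^{d+1}$ onto $\{\nabla^\mu v:v\in H^1(\mathcal S),\ v|_{z=0}=0\}$. Then $\Phi^*\Phi=\G_0$ and $\Pi\Phi=0$. The field $E=\mu^{-1/2}\nabla^\mu\phi$ satisfies $E-\Phi\psi=\Pi E$ and $\Pi(1+Q)E=0$. Green's formula gives $\G[\zeta]\psi=\Phi^*(1+Q)E$. Therefore, for small $\zeta$,
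\begin{equation}\label{neumann}
\G[\zeta]=\G_0+\Phi^*Q(1+\Pi Q)^{-1}\Phi .
\end{equation}

The operators $\Phi$ and $\Pi$ are Fourier multipliers in $X$. We have $|\Phi(\xi)|_{L^2_z}=\omega(\xi)$. With $x=\sqrt\mu|\xi|$, the function $\nabla_\xi\Phi$ is bounded for $x\le1$, and is $O((1+x|z|)e^{xz})$ for $x\ge1$. Hence $\Phi\in\Sigma(\p)$.

Next, $\Pi(\xi)=b(b^*b)^{-1}b^*$, where $b(\xi)v=(i\sqrt\mu\xi v,v')$ acts on functions of $z$ with $v(0)=0$. By Poincar\'e's inequality, $|(\nabla_\xi b)v|_{L^2}\lesssim\sqrt\mu(1+x)^{-1}|bv|_{L^2}$. The derivative of $\Pi$ is the sum of $(1-\Pi)(\nabla_\xi b)(b^*b)^{-1}b^*$ and its adjoint. Hence $\jx|\nabla_\xi\Pi|\lesssim1$ and $\Pi\in\Sigma(1)$.

Finally, $Q$ is a holomorphic function of $\zeta\in H^{\ell+4}$ near $0$, with values in the Banach algebra $\Sigma_\ell(1)$, and it vanishes at $0$. So \eqref{neumann} is holomorphic and bounded on a ball independent of $\mu$, with values in $\Sigma_\ell(\p^2)$. Cauchy's inequalities give the first estimate.

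In the same way $\Pi$ and $Q$ act on $L^2_zH^{\sigma+1}$ when $\zeta\in H^{\sigma+2}$. Thus $\G[\zeta]\psi$, $w$ and $V$ are bounded holomorphic maps from a ball of $\X^{\sigma+2}$ into $H^\sigma$. So is $\B$. The other statements follow.
\end{proof}

The next lemma gives the gain in $\mu$ and requires no smallness. The orders it yields are those of the formal long wave expansions \cite{CG}.

\begin{mylem}\label{Lgain}
Let $\sigma\ge2$ and $j\ge0$. If \eqref{NC} holds and $|U|_{\sigma+2j+2}\le M$, then for $0\le\tau\le\epsilon$,
\[
|\partial_\tau^j\G[\tau\zeta]\psi|_{H^\sigma}\le C\mu^{\lfloor j/2\rfloor},\qquad|\partial_\tau^j\B(\tau\zeta,\psi)|_{H^\sigma}\le C\mu^{\lceil j/2\rceil},
\]
with $C=C(j,\sigma,M,h_{\min})$.
\end{mylem}

\begin{proof}
Say that a function or an operator depending on $\tau$ has \emph{type $a$} up to order $j$ if, for $i\le j$, its $i$-th derivative is $O(\mu^{\max(0,\lceil(i-a)/2\rceil)})$ in Sobolev norms, with a finite loss of derivatives. By Leibniz's rule, types add under products and compositions. Multiplication by $\mu$ lowers the type by $2$. The function $\tau\nabla\zeta$ has type $1$, and $(1+\mu\tau^2|\nabla\zeta|^2)^{\pm1}$ has type $0$.

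We claim that $\G[\tau\zeta]$ has type $1$. At order $0$ this is \eqref{DNbound}, since $\tau\zeta$ satisfies the non-cavitation condition. Suppose it holds up to order $j$. Then, up to that order, $w(\tau\zeta,\psi)$ has type $1$ and $V(\tau\zeta,\psi)$ has type $0$. By \eqref{shape},
\[
\partial_\tau\G[\tau\zeta]\psi=-\mu\G[\tau\zeta](\zeta w)-\nabla\cdot(\zeta V)
\]
has type $0$ up to order $j$. This is the claim at order $j+1$.

It follows that $\B(\tau\zeta,\psi)$ has type $0$. Each step of the induction costs two derivatives: at order $j$ it uses $\zeta\in H^{\sigma+2j+2}$ and $\nabla\psi\in H^{\sigma+2j+1}$.
\end{proof}

\section{Derivation and consistency of the models}\label{Sder}
\subsection{Formal derivation}

By \eqref{shape}, the derivative of $\frac12\int\psi\G[\zeta]\psi$ with respect to $\zeta$ is $\B(\zeta,\psi)$. Comparing degrees, that of $\frac12\int\psi\G_j[\zeta]\psi$ is $\B_{j-1}(\zeta,\psi)$. Hence \eqref{model} is the canonical system $\partial_t\zeta=\delta_\psi H_n$, $\partial_t\psi=-\delta_\zeta H_n$ for
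\begin{equation}\label{Ham}
H_n=\frac12\int_{\R^d}\Big(\zeta^2+\psi\G_0\psi+\sum_{j=1}^n\epsilon^j(J'\psi)\,\G_j[J\zeta]J'\psi\Big)dX .
\end{equation}

We shall need the linearization of $F$. From \eqref{shape} and the definition of $\B$,
\begin{align*}
d(\G\psi)(\dot\zeta,\dot\psi)&=\G(\dot\psi-\mu w\dot\zeta)-\nabla\cdot(V\dot\zeta),\\
d\B(\dot\zeta,\dot\psi)&=V\cdot\nabla\dot\psi-\mu w\,\G(\dot\psi-\mu w\dot\zeta)+\mu w(\operatorname{div}V)\dot\zeta .
\end{align*}
These identities hold degree by degree. From now on we evaluate $\G,w,V$ at $\epsilon(J\zeta,J'\psi)$ and regard them as formal power series in $\epsilon$. Braces $\{\cdot\}$ denote the sum of the terms of degree at most $n$. Identifying functions with multiplication operators, we obtain
\begin{equation}\label{lin}
\Lin(U):=dF(U)=\begin{pmatrix}A&G\\-1-K&-A^*\end{pmatrix},
\end{equation}
where
\begin{align*}
G&=\G_0+J'(\{\G\}-\G_0)J',& A&=-\T-\mu J'\{\G w\}J,\\
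K&=J\{\mu^2w\G w+\mu w\operatorname{div}V\}J,&\T f&=J'\nabla\cdot(\{V\}Jf).
\end{align*}

\subsection{Consistency with respect to the water waves equations}

\begin{proof}[Proof of Proposition \ref{Pcons}]
Taylor's formula and Lemma \ref{Lgain}, used at order $n+1$ for $\G$ and at order $n$ for $\B$, give
\[
\Big|\Fww(U)-\sum_{j=0}^n\epsilon^j\F_j(U)\Big|_s\le C\epsilon^{n+1}\mu^{\lceil n/2\rceil}.
\]
In the second case, Lemma \ref{Lgeom} bounds the same quantity by $C\epsilon(C_1\epsilon)^n$.

It remains to insert the cutoffs. Both $1-J$ and $1-J'$ map $H^{\sigma+r}$ to $H^\sigma$ with norm at most $(2\delta)^r$. By Lemma \ref{Lgeom} and Cauchy's inequalities, inserting them in $\epsilon^j\F_j(U)$ changes this term by at most $C(C_1\epsilon)^j\delta^r$ in $\X^s$. We sum over $1\le j\le n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Popt}]
Let $k=\lceil n/2\rceil$. Choose $\psi\in C_c^\infty$ nonzero, and $\zeta\in C_c^\infty$ nonnegative and equal to $1$ near the support of $\psi$. As $\mu\to0$, $\G_0$ tends to $-\Delta$ on smooth functions. By Lemma \ref{Lwords}, $\mu^{-k}\G_{n+1}[\zeta]\psi$ therefore converges in $L^2$ to a differential operator applied to $\psi$. By locality this operator can be computed from \eqref{const}. The limit is
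\[
c_k\binom{2k+1}{n+1}(-\Delta)^{k+1}\psi\ne0,
\]
where $c_k\ne0$ is the coefficient of $x^{2k+1}$ in $\tanh x$.

The first component of $\Fww(\tau U)$ is $f(\tau)=\tau\G[\epsilon\tau\zeta]\psi$. By Lemma \ref{Lgain},
\[
f^{(n+2)}(\tau)=\epsilon^{n+1}\big((n+2)!\,\G_{n+1}[\zeta]\psi+O(\tau\mu^k)\big)\quad\text{in }L^2 .
\]
So for small $\mu$, a finite difference of $f$ of order $n+2$ at $0$, with a small fixed step, has norm at least $c\,\epsilon^{n+1}\mu^k$. The same finite difference annihilates $P(\tau U)$.
\end{proof}

\section{Well-posedness and convergence}\label{Swp}
\subsection{A stability estimate}

The following estimate gives both the a priori bounds and the error bounds. Its proof uses the good unknown of the water waves equations \cite{WWP}, as \cite{DM} does for $n=1$. We introduce it by a canonical change of variables. The terms created by the truncation are then symmetric and can be put in the energy.

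\begin{mypp}\label{Pstab}
There is an absolute constant $s_1$ such that the following holds for every integer $s\ge s_1$, with constants as in Hypotheses \ref{Hyp}. Assume (H1) or (H2). Let $U,\overline U\in L^\infty(0,t^*;\X^{s+3})$ satisfy
\[
\partial_tU=F(U),\qquad\partial_t\overline U=F(\overline U)+R,\qquad|U|_s\le M,\qquad|\overline U|_{s+3}\le M .
\]
Under (H1), assume also that $U$ satisfies \eqref{NC}. Then $\dot U=U-\overline U$ satisfies
\[
|\dot U(t)|_s\le e^{C\epsilon t}\Big(C_0|\dot U(0)|_{s+2}+C\int_0^t|R|_{s+2}\Big).
\]
The constant $C_0\ge1$ depends only on $s$ and, under (H1), on $h_{\min}$ and $|\zeta(0)|_{H^2}$.
\end{mypp}

\begin{proof}
The operator $\F_0$ generates a unitary group on each $\X^\sigma$. Suppose that (H1) holds and $\delta\ge\kappa_0$. Then $F-\F_0$ is Lipschitz on the ball of radius $M$ of $\X^s$, with constant $C\epsilon$, by Lemma \ref{Lgeom} and Bernstein's inequality. Gronwall's lemma gives the result. So under (H1) we may assume that
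\[
\delta\le\kappa_0,\qquad\kappa:=\epsilon\sqrt\mu/\delta\le\kappa_0,
\]
with $\kappa_0\le1$ to be chosen.

\step{1} Sizes of the coefficients. We write $A\in b\,\Sigma(m)$ if $\|A\|_{\ell,m}\le Cb$ for a large fixed $\ell$. Each use of Lemma \ref{Lcalc} lowers $\ell$, but the number of uses depends neither on $n$ nor on $s$. Hence there is an absolute constant $s_0\ge6$ such that the estimates of Steps 1 and 2 need only a bound on $U$ in $\X^{s_0}$. We take $s_1=2s_0+1$. By Lemma \ref{Lgeom}, $\partial_tU$ and $\partial_t^2U$ are then bounded in $\X^{s_0}$.

Consider $\G,w,V,\operatorname{div}V$, their truncations, and products of at most three of these. By Lemma \ref{Lgeom}, there is $C_1=C_1(s,M)$ such that their terms of degree $j$ have size $(C_1\epsilon)^j$. Under (H2) we require $C_1\epsilon_0\le1/2$. In both situations, the terms of positive degree then have total size $\epsilon$, and those of degree above $n$ have total size $\epsilon(C_1\epsilon)^n$. The estimates of Steps 1 and 2 are obtained term by term for polynomials in $U$. By Cauchy's inequalities they also hold for the derivatives of these polynomials with respect to $U$, up to order $s+2$.

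In particular, by \eqref{weights}, any such derivative $\Lin'$ of $\Lin$ of positive order satisfies
\begin{equation}\label{Lprime}
\Lin'\in\epsilon\begin{pmatrix}\Sigma(\jx)&\Sigma(\p^2)\\\Sigma(\jx)&\Sigma(\jx)\end{pmatrix}.
\end{equation}
Set
\[
\beta=\epsilon\mu+\epsilon(C_1\epsilon)^n\mu/\delta .
\]
Under (H1) we have $\beta\le C\epsilon\mu+C\epsilon\kappa$ and $\epsilon\mu\le C\kappa$. Under (H2) we have $\beta\le(\mu_{\max}+\Gamma)\epsilon$. So $\beta\le C\epsilon$, and $\beta$ is as small as we wish if $\kappa_0$ or $\epsilon_0$ is small.

\step{2} The good unknown. Let
\[
W=\frac\mu2\big(\{w\}J+J\{w\}\big)\in\epsilon\mu\,\Sigma(1),\qquad\W=\begin{pmatrix}1&0\\-W&1\end{pmatrix}.
\]
Since $W$ is symmetric,
\[
\W\Lin\W^{-1}=\begin{pmatrix}\tilde A&G\\-1-\tilde K&-\tilde A^*\end{pmatrix},\qquad\tilde A=A+GW,\quad\tilde K=K+A^*W+WA+WGW .
\]
We claim that
\begin{equation}\label{claim}
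B:=\tilde A+\T\in\beta\,\Sigma(\p),\qquad\tilde K\in\beta\,\Sigma(1).
\end{equation}
By Lemma \ref{Lcalc}(3), $W-\mu\{w\}J\in\epsilon\mu\,\Sigma(\jx^{-1})$. Lemma \ref{Lcalc}(4) lets us remove $J'$ from the terms containing $\G$. Since $\p^2/\jx\le\p$, we get
\[
B=\mu\big(\{\G\}\{w\}-\{\G w\}\big)J\quad\text{modulo }\epsilon\mu\,\Sigma(\p).
\]
The bracket contains only terms of degree above $n$, and $J\in\delta^{-1}\Sigma(\jx^{-1})$. This proves the first claim.

In $\tilde K$, the transport operator contributes
\begin{equation}\label{transport}
-\T^*W-W\T=-(\T+\T^*)W+[\T,W].
\end{equation}
By Lemma \ref{Lcalc}(3), $\T+\T^*\in\epsilon\Sigma(1)$ and \eqref{transport} belongs to $\epsilon\mu\,\Sigma(1)$. So does $\mu J\{w\operatorname{div}V\}J$. Using $\mu\p^2\lesssim\jx$, we find that modulo $\epsilon\mu\,\Sigma(1)$,
\[
\tilde K=\mu^2J\big(\{w\G w\}-\{w\G\}\{w\}-\{w\}\{\G w\}+\{w\}\{\G\}\{w\}\big)J .
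\]
Again all terms of degree at most $n$ cancel, and \eqref{claim} follows.

\step{3} The energy. Let $Y=L^2\times H(\p)$ and
\[
\mathcal H=\begin{pmatrix}1+\tilde K+\partial_tW&B^*\\B&G\end{pmatrix}.
\]
This operator is symmetric. As a quadratic form on $Y$, it differs from $\operatorname{diag}(1,G)$ by $O(\beta)$, and $\partial_t\mathcal H=O(\epsilon)$. Under (H2), $G-\G_0\in\epsilon\Sigma(\p^2)$ is small as well.

Under (H1) we estimate $G$ directly. Let $g=J'f$. Since $x/\tanh x\le1+x$, we have $|\nabla g|_{L^2}^2\le(1+4\sqrt\mu/\delta)|\omega f|_{L^2}^2$. In each word of Lemma \ref{Lwords}, the two outer letters fall on $g$. The $j-1$ others act on frequencies at most $(n+4)/\delta$. Hence
\[
\epsilon^j|(\G_j[J\zeta]g,g)|\le C\kappa^{j-1}(\epsilon+\kappa)|\omega f|_{L^2}^2 .
\]
Also $\epsilon\mu|\G_0g|_{L^2}^2\le4\kappa|\omega f|_{L^2}^2$. The formula for $\G_1$ thus gives
\[
(Gf,f)=|\omega f|_{L^2}^2+\epsilon\int(J\zeta)|\nabla g|^2+O(\kappa)|\omega f|_{L^2}^2 .
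\]
We have $|J\zeta-\zeta|_{L^\infty}\le C\delta$, so the negative part of $\epsilon J\zeta$ is at most $\min(1-h_{\min}/2,C\epsilon)$. For small $\kappa_0$ we conclude that
\[
\tfrac14h_{\min}|\omega f|_{L^2}^2\le(Gf,f)\le(2+|J\zeta|_{L^\infty})|\omega f|_{L^2}^2 .
\]

For $|\alpha|=s+1$ let $U_\alpha=(\zeta_\alpha,\psi_\alpha)=\W\partial^\alpha\dot U$, and define
\[
\mathcal N^2=|\dot U|_0^2+\sum_{|\alpha|=s+1}|U_\alpha|_Y^2,\qquad\mathcal E=|\dot U|_0^2+\sum_{|\alpha|=s+1}(\mathcal HU_\alpha,U_\alpha).
\]
Separating the frequencies $|\xi|\le1$ and $|\xi|\ge1$, we see that $|\p\psi_\alpha|_{L^2}\lesssim|\omega\psi_\alpha|_{L^2}+|\dot U|_0+|\zeta_\alpha|_{L^2}$. So $\mathcal E$ and $\mathcal N^2$ are equivalent when $\kappa_0$ or $\epsilon_0$ is small. Under (H1) the lower constant depends on $h_{\min}$ and the upper one on $|\zeta(t)|_{H^2}$; neither depends on $M$. Since $W$ is small, we also have
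\begin{equation}\label{norms}
|\dot U|_s+\sum_{1\le|\gamma|\le s+1}|\partial^\gamma\dot U|_{L^2}\lesssim\mathcal N\lesssim|\dot U|_{s+2},
\end{equation}
with constants depending only on $s$.

\step{4} The equation for $U_\alpha$. We show that
\begin{equation}\label{source}
\partial_t\partial^\alpha\dot U=\Lin(U)\partial^\alpha\dot U+f_\alpha,\qquad|\W f_\alpha|_Y\le C\epsilon\mathcal N+C|R|_{s+2}.
\end{equation}
Denote by a subscript $l$ the commutator of $\partial_l$ with an operator. The chain rule gives
\[
\partial^\alpha F(U)=\Lin\partial^\alpha U+\sum_l\alpha_l\Lin_l\partial^{\alpha-e_l}U+\sum c\,d^qF(U)[\partial^{\gamma_1}U,\dots,\partial^{\gamma_q}U].
\]
In the last sum $q\ge2$, $1\le|\gamma_1|\le s-1$, and $|\gamma_i|\le(s+1)/2$ for $i\ge2$. We view each term as an operator applied to its highest derivative of $U$. The other derivatives are bounded in $\X^{s_0}$, because $s\ge2s_0+1$.

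By \eqref{Lprime} and \eqref{weights}, $\W\Lin'$ maps $H^2\times H^2$ to $Y$ with norm $C\epsilon$. Now subtract the same formula for $\overline U$. A difference of operators applied to a derivative of $\overline U$ contributes at most $C\epsilon|\dot U|_s|\overline U|_{s+3}$. The terms of the last sum that act on $\partial^{\gamma_1}\dot U$ contribute at most $C\epsilon\mathcal N$, by \eqref{norms}. The residual contributes at most $C|R|_{s+2}$.

It remains to treat $\W\Lin_l\partial^{\alpha-e_l}\dot U$. Let $Y^1=H^1\times H(\jx\p)$. Commuting one derivative with $\W$ shows that $|\W\partial^{\alpha-e_l}\dot U|_{Y^1}\le C\mathcal N$. So it suffices to prove that $\W\Lin_l\W^{-1}$ maps $Y^1$ to $Y$ with norm $C\epsilon$. Its diagonal entries lie in $\epsilon\Sigma(\jx)$ and its upper right entry in $\epsilon\Sigma(\p^2)$, which is enough. Its lower left entry is the opposite of
\[
K_l+A_l^*W+WA_l+WG_lW=\tilde K_l-\tilde A^*W_l-W_l\tilde A .
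\]
By \eqref{claim}, and by \eqref{transport} with $W_l$ in place of $W$, this lies in $\epsilon\Sigma(1)+\epsilon\mu\,\Sigma(\p)$. Since $\p+\mu\p^2\lesssim\jx$, it maps $H^1$ to $H(\p)$. This proves \eqref{source}.

\step{5} Conclusion. By Step 2 and \eqref{source},
\[
\partial_tU_\alpha=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\mathcal HU_\alpha-\begin{pmatrix}\T&0\\0&-\T^*\end{pmatrix}U_\alpha+\W f_\alpha .
\]
The first term is orthogonal to $\mathcal HU_\alpha$. Modulo $\epsilon\Sigma(1)$, both $\T$ and $-\T^*$ equal the antisymmetric operator $\T_0=\frac12(\T-\T^*)\in\epsilon\Sigma(\jx)$. Lemma \ref{Lcalc}(2), applied to each entry of $\mathcal H$, gives
\[
2|(\mathcal HU_\alpha,\T_0U_\alpha)|=|([\mathcal H,\T_0]U_\alpha,U_\alpha)|\le C\epsilon|U_\alpha|_Y^2 .
\]
Finally $\frac d{dt}|\dot U|_0^2\le C(\epsilon|\dot U|_5+|R|_0)|\dot U|_0$ by Lemma \ref{Lgeom}. Altogether
\[
\frac{d\mathcal E}{dt}\le C\epsilon\mathcal E+C|R|_{s+2}\,\mathcal E^{1/2}.
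\]
Gronwall's lemma and \eqref{norms} finish the proof.
\end{proof}

\subsection{Proof of Propositions \ref{Pwp} and \ref{Pconv}}

We take $s_*=s_1+6$.

\step{1} Existence for $\delta'>0$. The map $F-\F_0$ is polynomial from $\X^0$ to every $\X^\sigma$. So there is a unique maximal solution, continuous with values in $\X^{s+3}$, and it persists as long as $|U|_s$ is bounded.

Apply Proposition \ref{Pstab} with $\overline U=0$, with $h_{\min}/2$ in place of $h_{\min}$, and with $M'=4C_0M$ in place of $M$. This is not circular, since $C_0$ does not depend on $M'$. As long as $|U|_s\le M'$ and $1+\epsilon\zeta\ge h_{\min}/2$, we get
\[
|U(t)|_s\le C_0Me^{C\epsilon t},\qquad|\partial_t\zeta|_{L^\infty}\le C .
\]
By continuity, both conditions persist on $[0,T/\epsilon]$ for small $T$. Under (H2) the lower bound on the depth is not needed.

\step{2} Convergence for $\delta'>0$. By Proposition \ref{Pcons}, $\overline U$ solves \eqref{model} up to a residual with $|R|_{s+2}\le C\epsilon\varrho$. As long as the two conditions of Step 1 hold, Proposition \ref{Pstab} gives
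\[
|U(t)-\overline U(t)|_s\le Ce^{C\epsilon t}\epsilon\varrho\,t .
\]
This proves \eqref{error}. If $CT^*e^{CT^*}\varrho$ is small, the same bound keeps $U$ close to $\overline U$. The two conditions then persist on $[0,T^*/\epsilon]$.

\step{3} The case $\delta'=0$, under (H2). The bounds above are uniform in $\delta'\in(0,\delta/4]$. The solution with parameter $\delta''$ solves the system with parameter $\delta'$ up to $O(\delta'+\delta'')$ in $\X^{s-4}$. By Proposition \ref{Pstab} with index $s-6$, the solutions converge in $\X^{s-6}$ as $\delta'\to0$. The limit solves \eqref{model} with $\delta'=0$ and obeys the same bounds.

For fixed $\delta$, the functions $J\zeta$ and $\partial_tJ\zeta$, and the nonlinear term in the second equation of \eqref{model}, are bounded in every Sobolev space, uniformly in $\delta'$. So $U$ solves the linear system
\[
\partial_t\zeta=G\psi,\qquad\partial_t\psi=-\zeta+g,
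\]
with smooth coefficients and smooth $g$. The energy
\[
|U|_0^2+\sum_{|\alpha|=s+3}\big(|\partial^\alpha\zeta|_{L^2}^2+(G\partial^\alpha\psi,\partial^\alpha\psi)\big)
\]
then bounds $U$ in $\X^{s+3}$, with a constant depending on the parameters but not on $\delta'$. Uniqueness follows from Proposition \ref{Pstab} with index $s-3$ and a continuity argument. \qed

\section{Ill-posedness of the models without cutoff}\label{Sill}

We prove Proposition \ref{Pill}. That the truncated systems can become elliptic was observed at low orders in \cite{ABN,DM}. We show that this happens at every order. We then use the principle that an elliptic Cauchy problem can be solved only for special data; see \cite{Metivier,LMX} for the case of differential systems.

Rescaling $X$, $t$, $\zeta$ and $\psi$, we may assume that $\epsilon=\mu=1$. We use \eqref{lin} with $J=J'=1$. Now $\p^2\simeq\jx$, so the entries of $\Lin(U)$ lie in $\Sigma(\jx)$. For $k\ge1$, let $\lambda_k(U,X)$ be the symbol of $\Lin(U)$ at $(X,ke_1)$. By Lemma \ref{Lgeom}, $k^{-1}\lambda_k$ is bounded and Lipschitz in $(U,X)$, uniformly in $k$, for $U$ in bounded sets of $\X^{s_0}$.

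\step{1} An elliptic state. Let $\underline U=(\underline\zeta,\underline\psi)\in C_c^\infty$, with $\underline\zeta$ constant near $0$. By Lemma \ref{Lwords}, $\G_j[\underline\zeta]$ is a pseudodifferential operator whose symbol near $X=0$ is \eqref{const}, up to a rapidly decreasing term. For $j\ge1$, \eqref{const} is itself rapidly decreasing. Hence, as $k\to\infty$,
\[
k^{-1}\lambda_k(\underline U,0)\to\mathbb A=-i\,e_1\cdot\{V\}(0)\,I_2+\begin{pmatrix}-b&1\\-c&b\end{pmatrix},
\]
where
\[
b=\sum_{j=1}^nw_j(0),\qquad c=\sum_{i+j\le n}w_i(0)w_j(0),\qquad w_j(0)=(\G_{j-1}[\underline\zeta]\underline\psi)(0).
\]

We claim that $b^2>c$ for some arbitrarily small $\underline U$. Replacing $\underline U$ by $\tau\underline U$ turns $b^2-c$ into
\[
\tau^{n+1}\sum_{i+j=n+1}w_i(0)w_j(0)+O(\tau^{n+2}),
\]
so it suffices to make this sum positive. Take $\underline\zeta=\chi(X/L)$ and $\underline\psi=\chi(X/L)\cos(aX_1)$ with $a>0$. By \eqref{const} and the continuity of the multilinear symbols, the sum tends to
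\[
\frac{a^{n+1}}{(n-1)!}\,(\tanh^2)^{(n-1)}(a)\qquad\text{as }L\to\infty .
\]
For $n=1$ this is positive. For even $n$ it is positive for large $a$, since $\tanh^2a=1-4e^{-2a}+\cdots$. For odd $n\ge3$, the function $(\tanh^2)^{(n-1)}$ is not identically zero and has integral zero on $(0,\infty)$, so it is positive somewhere. This proves the claim.

Changing the sign of $\underline\psi$ if necessary, we may assume $b\le0$. The eigenvalues of $\mathbb A$ have real parts $\pm\nu$, where $\nu=\sqrt{b^2-c}>0$. The left eigenvector associated with $+\nu$ is $(\nu-b,1)$, and its first component is not zero.

\step{2} The data. Choose $\varphi$ with $|\varphi|_{L^2}=1$ and $\hat\varphi\in C_c^\infty(\{|\xi|<1\})$. For $k\in\{4^2,4^3,\dots\}$ set
\[
\varphi_k=k^{d/4}\varphi(\sqrt kX)e^{ikX_1},\qquad a_k=k^{-s-m-1/2},\qquad U_0=\underline U+\Big(\eta\sum_ka_k\operatorname{Re}\varphi_k,\ 0\Big).
\]
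For small $\eta>0$, $U_0$ is close to $\underline U$ in $\X^{s+m}$. For large $k$, the matrix $\mathbb A_k=k^{-1}\lambda_k(U_0,0)$ is then close to $\mathbb A$. It has one eigenvalue with real part at least $\nu/2$ and one with real part at most $-\nu/2$. Its spectral projections $P_k^\pm$ are bounded, and $|P_k^+(1,0)^T|$ is bounded below, uniformly in $k$.

Suppose that a solution $U\in L^\infty(0,T;\X^s)$ with data $U_0$ exists. In what follows, constants may depend on $U$ but not on $k$, and $k$ is large.

\step{3} Localization. Let $I=4\lceil m\rceil+3$. For $0\le i\le I$ set
\[
r_i=4^ik^{-1/4},\qquad\Theta_i=\chi(X/r_i)\,\chi\big((D-ke_1)/(kr_i)\big),\qquad u_i=\Theta_iU .
\]
We show that for $i<I$ and $0\le t\le k^{-1/4}$,
\begin{equation}\label{loc}
|\partial_tu_i-k\mathbb A_ku_i|_{L^2}\le Ck^{3/4}|u_{i+1}|_{L^2}+Ck^{-s-m-1}.
\end{equation}

Write $U=U^\flat+U^\sharp$ with $U^\flat=\chi(D/\sqrt k)U$. Then
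\[
F(U)=F(U^\flat)+\Lin(U^\flat)U^\sharp+\mathcal R,
\]
and $\Theta_iF(U^\flat)=0$ by frequency support. Each multilinear term of $\mathcal R$ contains $U^\sharp$ at least twice. In the variables $(\zeta,\omega\psi)$, its symbol is bounded by $C\langle\xi_{\max}\rangle^{n+1}$, where $\xi_{\max}$ is the largest input frequency. We estimate the factor of largest frequency in $\X^s$ and the others in $\X^{s_0}$. This gives
\[
|\mathcal R|_{H^{s-n-1}}\le C|U^\sharp|_{s_0}\le Ck^{-(s-s_0)/2}.
\]
Hence $|\Theta_i\mathcal R|_{L^2}\le Ck^{-s-m-1}$ provided $s\ge s_0+2(n+m+2)$.

The operator $\Lin(U^\flat)$ is built from multipliers with smooth symbols and from multiplications by bounded functions with frequencies $O(\sqrt k)$. It therefore moves frequencies by $O(\sqrt k)$. At frequencies of size $k$, its kernel decays rapidly at distances larger than $1/k$. The gaps between the cutoffs in $\Theta_i$ and $\Theta_{i+1}$ have size $k^{3/4}$ in frequency and $k^{-1/4}$ in space. Consequently
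\[
\Theta_i(\Lin(U^\flat)-k\mathbb A_k)U^\sharp=\Theta_i(\Lin(U^\flat)-k\mathbb A_k)u_{i+1}+O(k^{-\infty}).
\]
Finally, the operator $\Theta_i(\Lin(U^\flat)-k\mathbb A_k)$ has norm $O(k^{3/4})$ on $L^2$. Indeed, by the definition of $\Sigma(\jx)$, freezing the frequency at $ke_1$ costs $O(kr_i)$, and so does freezing $X$ at $0$. Replacing $U^\flat(t)$ by $U_0$ costs $Ck|U^\flat(t)-U_0|_{s_0}\le Ck(t+k^{-1/2})$. This proves \eqref{loc}.

\step{4} Conclusion. Let $t_i=2^{i-I}k^{-1/4}$ and $N_i=\sup_{[0,t_i]}|u_i|_{L^2}$. By construction,
\[
u_i(0)=\tfrac12\eta\,a_k(\varphi_k,0)+O(k^{-\infty}).
\]
In \eqref{loc}, integrate $P_k^-u_i$ forward from $0$ and $P_k^+u_i$ backward from $t_{i+1}$. The value at $t_{i+1}$ makes an exponentially small contribution on $[0,t_i]$. We get
\[
\sup_{[0,t_i]}|P_k^+u_i|_{L^2}\le Ck^{-1/4}N_{i+1}+o(a_k),\qquad N_i\le Ca_k+Ck^{-1/4}N_{i+1}.
\]
Since $N_I\le Ck^{-s}$ and $I-1\ge4m+2$, iterating the second inequality gives $N_1\le Ca_k$. The first then gives $|P_k^+u_0(0)|_{L^2}=o(a_k)$. But $|P_k^+u_0(0)|_{L^2}$ is bounded below by a positive multiple of $a_k$, by Step 2. This contradiction proves Proposition \ref{Pill}. \qed

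\appendix
\section{Technical tools}

\begin{mypp}[{\cite[Theorems 3.15 and 3.21]{WWP}}]
Let $\sigma\ge2$ and $1+\zeta\ge h_{\min}$. Then
\begin{equation}\label{DNbound}
|\G[\zeta]\psi|_{H^\sigma}\le C(h_{\min},|\zeta|_{H^{\sigma+2}})\,|\nabla\psi|_{H^{\sigma+1}}.
\end{equation}
The operator $\G[\zeta]$ is symmetric and depends smoothly on $\zeta$, with
\begin{equation}\label{shape}
d_\zeta\G(\dot\zeta)\psi=-\mu\G[\zeta](w\dot\zeta)-\nabla\cdot(V\dot\zeta).
\end{equation}
\end{mypp}

Estimate \eqref{DNbound} is stated in this form in the appendix of \cite{Emerald}.

Let $\jx=(1+|\xi|^2)^{1/2}$ and $\p(\xi)=\jx(1+\sqrt\mu|\xi|)^{-1/2}$. Uniformly for $\mu\le\mu_{\max}$,
\begin{equation}\label{weights}
\p\simeq1+\omega,\qquad\p\le\jx,\qquad\sqrt\mu\,\p^2\lesssim\jx .
\end{equation}
A weight is a function $m=\jx^a\p^b$. It satisfies $m(\xi+\theta)\le C\langle\theta\rangle^cm(\xi)$, with $C,c$ depending on $a,b$. We denote by $H(m)$ the space with norm $|m(D)f|_{L^2}$.

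\begin{mydef}
Let $\rho$ be the sum of the Lebesgue measure on $\R^d$ and the Dirac mass at $0$. The class $\Sigma_\ell(m)$ consists of the operators $A=\int e^{i\theta\cdot X}a(\theta,D)\,d\rho(\theta)$ such that
\[
\|A\|_{\ell,m}=\int\Big(\langle\theta\rangle^{\ell+1}\sup_\xi\frac{|a(\theta,\xi)|}{m(\xi)}+\langle\theta\rangle^\ell\sup_\xi\frac{\jx|\nabla_\xi a(\theta,\xi)|}{m(\xi)}\Big)d\rho(\theta)<\infty .
\]
The function $a$ may take values in the bounded operators between two Hilbert spaces. The symbol of $A$ is $\int e^{i\theta\cdot X}a(\theta,\xi)\,d\rho(\theta)$. We omit $\ell$ when it is fixed and large.
\end{mydef}

Multiplication by a function of $H^{\ell+3}$ belongs to $\Sigma_\ell(1)$, and $\G_0\in\Sigma(\p^2)$. For $0<\delta\le1$ we have $J,J'\in\Sigma(1)$ and $J\in\delta^{-1}\Sigma(\jx^{-1})$, uniformly in the parameters.

\begin{mylem}\label{Lcalc}
$\Sigma_\ell(1)$ is a Banach algebra. Let $A\in\Sigma(m)$, $B\in\Sigma(m')$ and $0<\delta\le1$. The following statements hold with the corresponding norm estimates, up to a loss in $\ell$ that depends only on the weights.
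\begin{enumerate}
\item $A$ maps $H(mm'')$ to $H(m'')$. Moreover $A^*\in\Sigma(m)$ and $AB\in\Sigma(mm')$.
\item If $A$ and $B$ are scalar, then $[A,B]$ maps $H(mm'm''/\jx)$ to $H(m'')$.
\item If $A$ and $B$ are products of a bounded number of multiplications by smooth functions, derivatives and cutoffs $J,J'$, of orders $m$ and $m'$, then $[A,B]\in\Sigma(mm'/\jx)$.
\item $(1-J')AJ\in\Sigma(m\jx^{-2})$.
\end{enumerate}
\end{mylem}

\begin{proof}
We have
\[
AB=\iint e^{i(\theta+\theta')\cdot X}a(\theta,D+\theta')\,b(\theta',D)\,d\rho(\theta)\,d\rho(\theta').
\]
Together with $\jx\le2\langle\theta'\rangle\langle\xi+\theta'\rangle$, this gives the algebra property and the product rule. The adjoint corresponds to the function $a(-\theta,\xi+\theta)^*$, and the mapping property follows from Minkowski's inequality. This proves (1).

For scalar operators, the integrand of $[A,B]$ is given by
\[
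\big(a(\theta,\xi+\theta')-a(\theta,\xi)\big)b(\theta',\xi)-a(\theta,\xi)\big(b(\theta',\xi+\theta)-b(\theta',\xi)\big).
\]
The mean value theorem gains a factor $\jx^{-1}$, which proves (2). In case (3), the second derivatives in $\xi$ of $a$ and $b$ gain $\jx^{-2}$, so the same argument bounds the gradient of this expression.

In (4) the integrand vanishes unless $|\xi|\le1/\delta$ and $|\xi+\theta|\ge2/\delta$. Then $\jx\lesssim|\theta|$, and powers of $\langle\theta\rangle$ can be exchanged for powers of $\jx$.
\end{proof}

\end{document}
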